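\documentclass[11pt,leqno]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{\textbf{Commutants of invertible $p$-adic power series}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any $p$-adic field $K$ we show that every sufficiently small infinite closed subgroup of $o_K^\times$ is the commutant of an invertible power series over $o_K$ whose reduction has infinite order. No smallness is needed if the ramification index of $K$ is less than $p-1$. The series can be chosen unrelated to any formal group, even after reduction. On the other hand, we prove that commuting series which lift the field of norms of a $\Zp^d$-extension of a $p$-adic field have logarithms spanning a line over a field of degree $d$. No Frobenius is assumed.
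\end{abstract}

\tableofcontents

\section{Introduction}

Ever since Lubin's article \cite{Lu} the iteration of power series on the $p$-adic open unit disk has been studied side by side with formal groups. Let $o_K$ be the ring of integers of a finite extension $K$ of $\Qp$, and let $u\in To_K[[T]]$ be a series whose multiplier $u'(0)$ is neither zero nor a root of unity. Over $K$ exactly one series with any given multiplier commutes with $u$. The basic problem is to understand which of these series are integral, i.e., to determine the \emph{commutant} of $u$. Lubin suggested that an invertible series of infinite order commutes with a noninvertible one only if a formal group is responsible for it.

This principle has since been confirmed in a number of situations, for instance by Sarkis \cite{Sa}, by Berger \cite{Be16} for families indexed by all of $o_K$, and in height one by Specter \cite{Sp} and Debaisieux \cite{De}. Laubie, Movahhedi and Salinier \cite{LMS} as well as Hsia and Li \cite{HL} studied the reductions of the invertible series by means of the field of norms. Conversely, the theory of $(\varphi,\Gamma)$-modules leads to the question whether the Galois action on a field of norms can be lifted to characteristic zero together with a Frobenius. Obstructions to this were found by Berger \cite{Be14}, Poyeton \cite{Po} and Yuan \cite{Yu}.

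The formal groups and the obstructions in these works are produced with the help of the noninvertible series. Much less is known about commuting \emph{invertible} series. Here one should ask that the reduction have infinite order, since otherwise linear maps and flows of bounded vector fields provide trivial examples. The invertible part of the commutant is a closed subgroup of $o_K^\times$ of dimension at least one. To our knowledge all known examples of dimension at least two come from formal groups, through their automorphisms or through their deformation spaces. This leaves open which subgroups occur, and whether a commutant of dimension at least two, or even one equal to $o_K^\times$, forces the presence of a formal group.

In this article we answer the second question in the negative, and we settle the first one up to finite index for all $K$ and completely if the ramification index $e$ of $K$ is less than $p-1$. According to Theorem \ref{thm:main} every infinite closed subgroup $U$ of an explicit open subgroup of $o_K^\times$ is the full commutant of an invertible series, and $U$ acts faithfully on the special fibre. If $e<p-1$, this open subgroup is all of $o_K^\times$. Moreover, the ramification numbers of the reduction can be made to grow as fast as one wishes, which excludes formal groups even in characteristic $p$ (Corollary \ref{cor:noformal}). In the last section we show that some rigidity survives for the field of norms of a $\Zp^d$-extension of a $p$-adic field $L$. If its Galois action lifts to commuting power series, then their logarithms span a line over a subfield of $L$ of degree $d$ (Theorem \ref{thm:norms}). Hence for every $d\geq 2$ there are actions of $\Zp^d$ on $\mathbb{F}_p[[T]]$ which do not lift, even if no Frobenius is asked for. We prove the converse of this last theorem only for $d=1$ and $d=[L:\Qp]$.

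Our series are limits of actions whose reductions factor through finite groups. This general scheme is the one of Anosov and Katok \cite{AK}; for holomorphic germs with uncountable centralizer see P\'erez-Marco \cite{PM}. The step from one approximation to the next is of a different nature here. It rests on an Artin--Schreier--Witt equation for a primitive of the invariant differential form.

\section{Notation}\label{sec:notation}

Let $K\subset\Cp$ be a finite extension of $\Qp$ with ring of integers $o_K$, prime element $\pi$ and residue field $k$, and put $h:=|k|-1$. The valuation $v$ of $\Cp$ is normalized by $v(\pi)=1$. We set $e:=v(p)$ and $v_p:=v/e$. A bar denotes reduction modulo the maximal ideal, and $\ord$ denotes the $T$-adic order of a Laurent series.

For a ring $R$ let $\cG(R):=T\cdot R[[T]]^\times$, a group under composition. We write $F^{\circ j}$ for iterates and $i(\bar F):=\ord(\bar F/T-1)$ for $\bar F\in\cG(k)$. For $u\in\cG(o_K)$ and a finite extension $K'/K$ we let $\Comm_{K'}(u)$ be the set of nonzero $F\in To_{K'}[[T]]$ with $F\circ u=u\circ F$.

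Let $D\subset\Cp$ be the open unit disk. For $r\geq0$ put $v_r(\sum a_iT^i):=\inf_i(v(a_i)+ri)$. The $v_r$ with $r>0$ define the Fr\'echet topology of the ring $\cO(D)$ of series over $K$ which converge on $D$. The elements of $o_K[[T]][\frac1\pi]$ are called \emph{bounded}. By Weierstrass preparation a nonzero bounded series has finitely many zeros in $D$, and a quotient of bounded series without poles in $D$ is bounded. If a Laurent series $g\neq0$ converges on the circle $v(T)=r$ and $v(y)=r$, then
\begin{equation}\label{f:circle}
 v(g(y))-v_r(g)=\sum_\xi\big(v(y-\xi)-r\big),
\end{equation}
where $\xi$ runs over the zeros of $g$ on this circle, counted with multiplicities.

Let $\bA$ be the $\pi$-adic completion of $o_K((T))$. Any $F\in To_K[[T]]$ with $\bar F\neq0$ defines an endomorphism $g\mapsto g\circ F$ of $\bA$. In terms of the divided derivatives $g^{[j]}:=g^{(j)}/j!\in\bA$ we have Taylor's formula $g\circ(F+\delta)=\sum_j(g^{[j]}\circ F)\delta^j$ for $\delta\in\pi To_K[[T]]$.

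For $F\in\cG(o_K)$ with $F'(0)\equiv1\bmod\pi$ let $t_F:=\lim_jp^{-j}(F^{\circ p^j}-T)\in\cO(D)$ be its Lie logarithm (\cite[\S4]{Lu}). We recall its properties.

\begin{remark}\label{rem:Lie}
\begin{enumerate}
\item If $v_r(F/T-1)\geq1$ for some $r\geq0$, then $v_r(t_F)\geq\min_{j\geq1}(j-v(j))$.
\item For large $j$ we have $F^{\circ p^j}=\exp(p^jt_F\frac{d}{dT})(T)$. In particular, $\bar F$ has finite order if $t_F$ is bounded.
\item If two such series $F,G$ commute, then $t_{F\circ G}=t_F+t_G$ and $t_F\circ G=G't_F$, and $t_F,t_G$ are linearly dependent over $K$.
\end{enumerate}
\end{remark}

\begin{proof}
Under the assumption in (i) the operator $\delta(g):=g\circ F-g$ raises $v_r$ by at least $1$. Hence $\log(1+\delta)$ converges, and it is the derivation $t_F\frac d{dT}$. This gives (i). For given $r>0$ the assumption holds for $F^{\circ p^j}$ with $j$ large. So (ii) and (iii) follow from the usual identities for $\log$ and $\exp$, together with the fact that two commuting derivations $t_1\frac d{dT}$ and $t_2\frac{d}{dT}$ satisfy $t_1t_2'=t_1't_2$.
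\end{proof}

We fix $\varrho\in o_K\setminus\{0\}$ with $v(\varrho)>\frac e{p-1}$ and put
\[
 U_\varrho:=\{\alpha\in o_K^\times:\alpha^h\in1+\varrho o_K\}=\mu_h\times(1+\varrho o_K),\qquad a(\alpha):=\varrho^{-1}\log\alpha .
\]
For $e<p-1$ we may take $\varrho=\pi$, and then $U_\varrho=o_K^\times$.

Given $t\in\varrho T+T^2K[[T]]$ there is a unique $\ell\in T+T^2K[[T]]$ with $t\ell'=\varrho\ell$. For $\alpha\in\Cp^\times$ we put
\[
 F_\alpha=F^t_\alpha:=\ell^{\circ-1}(\alpha\ell).
\]
This is the only series $F\equiv\alpha T\bmod T^2$ which preserves the form $dT/t$, i.e., which satisfies $t\circ F=F't$. We have $F_\alpha\circ F_{\alpha'}=F_{\alpha\alpha'}$. Each coefficient of $F^t_\alpha$ is a polynomial over $K$ in $\alpha$ and finitely many coefficients of $t$. If $\alpha$ is not a root of unity, then the $F_{\alpha'}$ are the only nonzero series without constant term which commute with $F_\alpha$.

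Finally suppose that $t\in\cO(D)$ and $F_\alpha\in\cG(o_K)$. Then $F_\alpha$ permutes the zeros $\xi$ of $t$ in $D$, and $t'(F_\alpha(\xi))=t'(\xi)$. At a simple zero $\xi$ the residue of $dT/t$ is $1/t'(\xi)$. If in addition $\alpha\equiv 1\bmod\pi$, then the Lie logarithm of $F_\alpha$ is $a(\alpha)t$.

\section{Approximations of finite level}\label{sec:approx}

Until the end of section \ref{sec:comm} we fix an infinite closed subgroup $U\subseteq U_\varrho$. We also fix a power $q$ of $|k|$ such that
\begin{equation}\label{f:q}
 q\geq p^8\qquad\text{and}\qquad q^{1/2}>4p\sum_{j\geq1}jp^{-j/e},
\end{equation}
and we put $\varphi(g):=g\circ T^q$ for $g\in\bA$. Then $\varphi(g)\equiv g^q\bmod\pi$. This Frobenius will not commute with the series to be constructed, but it does so modulo $\pi^{n+1}$ on the following elements. We call $g\in\bA$ \emph{$n$-rigid} if $g\circ F\equiv g\circ G\bmod\pi^{n+1}$ for all $F,G\in To_K[[T]]$ with $\bar F=\bar G\neq0$.

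\begin{lemma}\label{lem:rigid}
The $n$-rigid elements form an $o_K$-module which is stable under substitutions and contains $\pi^i\varphi^j(\bA)$ whenever $i+j\geq n$. They satisfy $\varphi(g\circ F)\equiv\varphi(g)\circ F\bmod\pi^{n+1}$.
\end{lemma}

\begin{proof}
The stability is clear. We have $\varphi^j(g)\circ F=g\circ F^{q^j}$, and $\bar F=\bar G$ implies $F^{q^j}\equiv G^{q^j}\bmod\pi^{j+1}$. For the last assertion note that $\varphi(g\circ F)=g\circ\varphi(F)$ and $\varphi(F)\equiv F^q\bmod\pi$.
\end{proof}

\begin{definition}\label{def:approx}
An approximation of level $n\geq0$ is a series $t\in\varrho T+T^2K[[T]]$ with the following properties.
\begin{itemize}
\item[{\rm(A1)}] $P:=\pi^nt$ lies in $o_K[[T]]$, we have $\bar P\neq0$, and all zeros of $P$ in $D$ are simple.
\item[{\rm(A2)}] There is $z\in\bA$ with $z'=1/t$ and $z^{[j]}\in\pi^n\bA$ for $1\leq j\leq n+1$.
\item[{\rm(A3)}] $F_\alpha\in\cG(o_K)$ for all $\alpha\in U$.
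\item[{\rm(A4)}] For some $s\geq 1$ there is $S\in T^so_K[[T]]^\times$ with $\bar S'\neq0$ and $\bar S\circ\bar F_\alpha=\bar S$ for all $\alpha\in U$, such that
\[
 \varphi(z)-z\equiv f\circ S\mod\pi^{n+1},\qquad f=\sum_{i=0}^n\pi^ic_iT^{-m_i}.
\]
Here $c_i\in o_K^\times$, and the $m_i$ are positive integers with $p\nmid m_n$ and $q^{n+1}\mid m_i$ for $i<n$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:start}
The series $t=\varrho T+T^{h+1}$ is an approximation of level $0$.
\end{lemma}

\begin{proof}
(A1) is clear. We have $\ell^{-h}=T^{-h}+\varrho^{-1}$, whence
\begin{equation}\label{f:start}
 F_\alpha=\alpha T\Big(1-\frac{\alpha^h-1}{\varrho}\,T^h\Big)^{-1/h}.
\end{equation}
This gives (A3) and shows that $\bar F_\alpha^{-h}-T^{-h}\in k$ for $\alpha\in U$. Since $v(\varrho^{j-1}/j)>0$ for $j\geq2$, the primitive $z:=-(h\varrho)^{-1}\log(1+\varrho T^{-h})$ of $1/t$ lies in $\bA$, and $\bar z=T^{-h}$. Therefore (A4) holds with $S:=(T^{-hq}-T^{-h})^{-1}$ and $f:=T^{-1}$.
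\end{proof}

The next lemma is our only tool for proving integrality. As in Moser's method \cite{Mo}, a map which preserves a differential form up to a small exact form is corrected along the dual vector field.

\begin{lemma}\label{lem:criterion}
Suppose that $t\in\varrho T+T^2K[[T]]$ satisfies {\rm(A1)} and {\rm(A2)}, and let $\alpha\in U_\varrho$.
\begin{enumerate}
\item If $F_\alpha\in\cG(o_K)$, then $z\circ F_\alpha=z+a(\alpha)$.
\item Suppose that there is $G\in\cG(o_K)$ such that
\begin{itemize}
\item[{\rm(a)}] $G'(0)\equiv\alpha\bmod\varrho$,
\item[{\rm(b)}] $G$ permutes the zeros of $t$ and preserves the residues of $dT/t$ at them, and
\item[{\rm(c)}] $z\circ G\equiv z+a(\alpha)\bmod\pi^{n+1}$.
\end{itemize}
Then $F_\alpha\in\cG(o_K)$, and $F_\alpha$ agrees with $G$ modulo $\pi$ and on the zeros of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The derivative of $z\circ F_\alpha-z$ vanishes, so this element is a constant $c$. Put $N:=hp^j$. As $t$ is bounded, Remark \ref{rem:Lie}(ii) shows that $F_\alpha^{\circ N}=T+Na(\alpha)t+O(N^2)$ for the $\pi$-adic norm as $j\to\infty$. Taylor's formula gives $Nc=z\circ F_\alpha^{\circ N}-z=Na(\alpha)+O(N^2)$, whence $c=a(\alpha)$.

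(ii) Suppose that $\sigma:=z\circ G-z-a(\alpha)$ lies in $\pi^{n+j}\bA$ with $j\geq1$. By (A1) and (b) the quotient of bounded series $\sigma'=G'/(t\circ G)-1/t$ has no poles in $D$. It is therefore a power series, and $\sigma\in\pi^{n+j}o_K[[T]]$. Put
\[
 G_1:=G-\sigma\cdot(t\circ G).
\]
Then $G_1\equiv G\bmod\pi^j$, the two series agree on the zeros of $t$, and $G_1'(0)\equiv G'(0)\bmod\varrho$. In the Taylor expansion of $z\circ G_1$ the linear term is $-\sigma$. By (A2) the terms of order $2,\dots,n+1$ are divisible by $\pi^{n+2j}$, and the remaining ones are divisible by $\pi^{(n+2)j}$. Hence $z\circ G_1\equiv z+a(\alpha)\bmod\pi^{n+j+1}$.

Iterating, we obtain in the limit $G_\infty\in\cG(o_K)$ with $z\circ G_\infty=z+a(\alpha)$. It preserves $dT/t$, so $G_\infty=F_{\alpha'}$ for some $\alpha'\equiv\alpha\bmod\varrho$. By (i) we have $\log\alpha'=\log\alpha$. Since $\log$ is injective on $1+\varrho o_K$, it follows that $\alpha'=\alpha$.
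\end{proof}

We call an approximation $t$ \emph{separating} if any two zeros $\xi,\xi'\neq0$ of $t$ with $t'(\xi)=t'(\xi')$ satisfy $\xi'=F_\alpha(\xi)$ for some $\alpha\in U$.

\begin{lemma}\label{lem:separate}
Every approximation $t$ of level $n$ is a limit in $\cO(D)$ of separating approximations of level $n$ which have the same zeros as $t$.
\end{lemma}

\begin{proof}
The group $U$ and the absolute Galois group $G_K$ act on the finite set $Z$ of nonzero zeros of $t$, and the two actions commute. Choose a $G_K$-equivariant injection $c:Z/U\to\overline K$. After subtracting an element of $K$ we may assume that $\sum_{\xi\in Z}c(\xi)=0$. Then
\[
 H:=\sum_{\xi\in Z}c(\xi)\log(1-\xi/T)\in\bA[\tfrac1\pi]\qquad\text{satisfies}\qquad H'=\sum_{\xi\in Z}\frac{c(\xi)}{T-\xi},
\]
and $tH'$ is a bounded series without constant term. For small $\epsilon\in K$ the series $t_\epsilon:=t/(1+\epsilon tH')$ has the same zeros as $t$ and satisfies (A1) and (A2) with $z_\epsilon:=z+\epsilon H\equiv z\bmod\pi^{n+1}$. The residue of $dT/t_\epsilon$ at $\xi\in Z$ is $1/t'(\xi)+\epsilon c(\xi)$, which is constant on $U$-orbits. So for $\alpha\in U$ Lemma \ref{lem:criterion}(ii) applies to $t_\epsilon$ and $G=F^t_\alpha$. It gives (A3), shows that the $U$-orbits in $Z$ are unchanged, and shows that (A4) holds with the same $S$ and $f$. For all but finitely many $\epsilon$ the residues on different orbits are different.
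\end{proof}

\section{Raising the level}\label{sec:raise}

The aim of this section is the following result.

\begin{proposition}\label{prop:raise}
Let $t$ be an approximation of level $n$, and let $s$ be as in {\rm(A4)}. For infinitely many integers $M\geq 1$ there is an approximation $\tilde t=\tilde t_M$ of level $n+1$ whose zeros are those of $t$ together with $sM$ points of valuation $\frac1{sM}$. Moreover, $\tilde t_M\to t$ in $\cO(D)$ as $M\to\infty$.
\end{proposition}

We keep the notation of Definition \ref{def:approx} and abbreviate
\[
 m:=m_n,\qquad c:=\bar c_n,\qquad\tilde m:=m+M,\qquad w:=\sum_{\nu=0}^{n+2}\varphi^\nu(f)\in o_K[T^{-1}].
\]
The idea is that $dz$ is congruent to $-d(w\circ S)$ modulo $\pi^{n+1}$. We will multiply this part of $dz$ by $\pi/(\pi+S^M)$, a factor which is close to $1$ on a large closed subdisk of $D$ but divisible by $\pi$ in $\bA$. First we have to make sure that the product has an integral primitive.

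\begin{lemma}\label{lem:M}
For infinitely many positive multiples $M$ of $p$ there is $Y\in\bA$ such that
\[
 \pi^{n+1}Y'=\frac{\pi}{\pi+T^M}\,w'\qquad\text{and}\qquad\bar Y=c\,T^{-\tilde m}.
\]
\end{lemma}

\begin{proof}
The polynomial $w$ is the sum of the monomials $\pi^ic_iT^{-\mu}$ with $\mu=m_iq^\nu$. Such a monomial contributes
\[
 \sum_{j\geq1}(-1)^{j-1}c_i\,\frac{\pi^{i+j}\mu}{\mu+jM}\,T^{-\mu-jM}
\]
to $\pi^{n+1}Y$, and these coefficients tend to zero. Let $p\mid M$. For $(i,\nu)=(n,0)$ we have $p\nmid\mu+jM$, and the contribution is congruent to $\pi^{n+1}c_nT^{-\tilde m}$ modulo $\pi^{n+2}$. For all other monomials $\tau:=v_p(\mu)$ satisfies $\tau\geq8$ and $n-i\leq\tau/8$, by (A4) and \eqref{f:q}. If
\begin{equation}\label{f:good}
 v_p(\mu+jM)\leq\frac\tau2+\frac je\qquad\text{for all }j\geq1,
\end{equation}
then all coefficients have valuation at least $i+e\tau/2\geq n+3$. So it suffices to arrange \eqref{f:good} for these finitely many monomials.

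For given $\mu$ and $j$ the integers $M$ which violate the inequality lie in a single residue class modulo a number $\geq p^{\tau/2+j/e}/j$. An integer $M\in[1,B]$ can violate it only if $p^{j/e}\leq\mu+jB$, which forces $j=O(\log B)$. The sum of $p^{-\tau/2}$ over our monomials is at most $2q^{-1/2}+2nq^{-(n+1)/2}\leq4q^{-1/2}$. Hence the number of $M\in[1,B]$ for which \eqref{f:good} fails for some $\mu$ is at most
\[
 4q^{-1/2}B\sum_{j\geq1}jp^{-j/e}+O(\log B).
\]
By \eqref{f:q} these $M$ have upper density less than $1/p$.
\end{proof}

From now on $M$ tends to infinity through the values provided by Lemma \ref{lem:M}, and all assertions are meant for sufficiently large $M$. Note that $\tilde m\equiv m\not\equiv0\bmod p$. A family of elements of $o_K((T))$ or $k((T))$ depending on $M$ is called \emph{small} if its $T$-adic order tends to infinity. We write $g\approx g_1$ if $g-g_1$ is small.

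\begin{lemma}\label{lem:Hensel}
Let $0\neq E\in Tk[[T]]$ be fixed, and let $g,g_1$ be families in $k((T))$ with $g\,\bar S^{\tilde m}\approx-c$ and $g_1\,(\bar S\circ E)^{\tilde m}\approx-c$. Then the equation $g\circ X=g_1$ has a solution $X\approx E$, and any two such families of solutions agree for large $M$.
\end{lemma}

\begin{proof}
Raising to the power $\tilde m$ is an isometric automorphism of $1+Tk[[T]]$. Hence $g=-cR^{-\tilde m}$ and $g_1=-cR_1^{-\tilde m}$ with $R\approx\bar S$ and $R_1\approx\bar S\circ E$, and for $X\approx E$ our equation is equivalent to $R\circ X=R_1$. Now $R\circ E-R_1$ is small, whereas $R'\circ E\approx\bar S'\circ E\neq0$ has bounded order. So Hensel's lemma applies.
\end{proof}

\begin{proof}[Proof of Prop.\ \ref{prop:raise}]
\emph{Step 1: Data which do not depend on $M$.} The polynomial $f$ is $n$-rigid. Therefore (A4) and Lemma \ref{lem:rigid} give $\varphi^{\nu+1}(z)-\varphi^\nu(z)\equiv\varphi^\nu(f)\circ S\bmod\pi^{n+1}$ for all $\nu\geq0$. Choose $x\in\varphi^{n+2}(o_K((T)))$ with $x\equiv\varphi^{n+2}(z)\bmod\pi^{n+1}$. Then there are $b\in\bA$ and $b_1\in k((T))$ such that
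\begin{align}
 z+w\circ S&=\varphi(x)+\pi^{n+1}b,\label{f:b}\\
 \varphi(x)-x&\equiv\varphi^{n+2}(f)\circ S-\pi^{n+1}b_1\mod\pi^{n+2}.\label{f:b1}
\end{align}
The elements $x$, $\varphi^{n+2}(f)$ and $w-\pi^nc_nT^{-m}$ are $(n+1)$-rigid. By \eqref{f:b} the element $z$ is $n$-rigid. Since $j\binom{iq^{n+2}}{j}$ is divisible by $q^{n+2}$, we also have
\begin{equation}\label{f:xder}
 x^{[j]}\in\pi^{n+1}\bA\qquad\text{for }1\leq j\leq n+2.
\end{equation}

\emph{Step 2: The new series.} Put $y:=\bar b-c\bar S^{-\tilde m}$ and $y_1:=b_1-c\bar S^{-\tilde m}$. Lemma \ref{lem:Hensel} with $E=T^q$ provides $\bar N\approx T^q$ such that
\begin{equation}\label{f:N}
 y_1\circ\bar N=y^q-y.
\end{equation}
Since $y'\neq0$, we have $\bar N'\neq0$. Choose a lift $N\approx T^q$ of $\bar N$ to $o_K[[T]]$. We define
\[
 \tilde z:=x\circ N+\pi^{n+1}(b-Y\circ S),\qquad\tilde S:=S\circ N,\qquad\tilde f:=\varphi^{n+2}(f)-\pi^{n+1}c_nT^{-\tilde m},
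\]
as well as $Q:=\pi+S^M$. The family $\epsilon:=x\circ N-\varphi(x)$ is small. From \eqref{f:b} and Lemma \ref{lem:M} we get
\begin{equation}\label{f:newform}
 \tilde z'=z'+\frac{S^M}{Q}(w\circ S)'+\epsilon'.
\end{equation}
It follows that
\[
 PQ\,\tilde z'=\pi^{n+1}+S^M\big(\pi^n+P\,(w\circ S)'\big)+PQ\,\epsilon'.
\]
The last two summands are small. They are divisible by $\pi^{n+1}$ because of \eqref{f:xder} and the identity $\pi^n+P\,(w\circ S)'=P\,(\varphi(x)+\pi^{n+1}b)'$. Hence $PQ\,\tilde z'=\pi^{n+1}V$ with $V\approx1$ in $o_K[[T]]$. We put
\[
 \tilde t:=\frac1{\tilde z'}=\pi^{-n-1}\frac{PQ}{V}=t\cdot\frac{1+S^M/\pi}{V}.
\]
Clearly $\tilde t\equiv\varrho T\bmod T^2$, and $\tilde t\to t$ in $\cO(D)$. The series $Q$ has $sM$ zeros, all of valuation $\frac1{sM}$. None of them is a zero of $PS'$, so they are simple and (A1) holds at level $n+1$. Property (A2) follows from \eqref{f:xder} and the chain rule. By Lemma \ref{lem:rigid}, \eqref{f:b1} and \eqref{f:N} we have
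\[
 \varphi(\tilde z)-\tilde z\equiv(\varphi(x)-x)\circ N+\pi^{n+1}(y^q-y)\equiv\tilde f\circ\tilde S\mod\pi^{n+2},
\]
and $\tilde S$ and $\tilde f$ have the shape required in (A4). For later use we read off the residues of $dT/\tilde t$ from \eqref{f:newform}. At the zeros of $P$ they are those of $dT/t$. At a zero $\xi$ of $Q$ the residue is $S(\xi)w'(S(\xi))/M$, which depends only on $S(\xi)$.

It remains to show, for $\alpha\in U$, that $F^{\tilde t}_\alpha$ is integral and that its reduction fixes $\tilde S\bmod\pi$. The $\alpha$ with these properties form a closed subgroup, and $U$ is topologically finitely generated. So we may fix one $\alpha\in U$. We write $F:=F_\alpha^t$ and $a:=a(\alpha)$, and we define $\Delta\in o_K[[T]]$ by $S\circ F=S+\pi\Delta$.

\emph{Step 3: The new automorphism modulo $\pi$.} We have $z\circ F=z+a$ by Lemma \ref{lem:criterion}(i), and $z$ is $n$-rigid. By Lemma \ref{lem:rigid} there is therefore $\beta\in k((T))$ with
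\begin{equation}\label{f:beta}
 x\circ F\equiv x+a+\pi^{n+1}\beta\mod\pi^{n+2}.
\end{equation}
We apply the operator $g\mapsto g\circ F-g$ to \eqref{f:b1} and to \eqref{f:b}, and we compute modulo $\pi^{n+2}$ using the rigidity properties from Step 1. This yields
\begin{align}
 \beta^q-\beta&=b_1-b_1\circ\bar F=y_1-y_1\circ\bar F,\label{f:rel1}\\
 \beta^q+\bar b\circ\bar F-\bar b&=-cm\,\bar S^{-m-1}\bar\Delta.\label{f:rel2}
\end{align}
Lemma \ref{lem:Hensel} with $E=\bar F$ provides $\bar G\approx\bar F$ such that
\begin{equation}\label{f:G}
 y\circ\bar G=y-\beta\circ\bar N.
\end{equation}
By \eqref{f:N}, \eqref{f:G} and \eqref{f:rel1} we have
\[
 y_1\circ\bar N\circ\bar G=y^q-y-(\beta^q-\beta)\circ\bar N=y_1\circ\bar F\circ\bar N.
\]
As $\bar N\circ\bar G\approx\bar F^q\approx\bar F\circ\bar N$, the uniqueness in Lemma \ref{lem:Hensel} shows that $\bar N\circ\bar G=\bar F\circ\bar N$. In particular $\bar G$ fixes $\tilde S\bmod\pi$. Moreover, every lift $G\in\cG(o_K)$ of $\bar G$ satisfies $x\circ N\circ G\equiv x\circ F\circ N\bmod\pi^{n+2}$. Together with \eqref{f:beta} and \eqref{f:G} this gives
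\begin{equation}\label{f:c}
 \tilde z\circ G\equiv\tilde z+a\mod\pi^{n+2}.
\end{equation}

\emph{Step 4: A lift which respects the zeros.} By \eqref{f:G} and \eqref{f:rel2} the element
\[
 \rho:=c(\bar S\circ\bar G)^{-\tilde m}-c\bar S^{-\tilde m}=\bar b\circ\bar G-\bar b+\beta\circ\bar N
\]
satisfies $\rho\approx-cm\bar S^{-m-1}\bar\Delta$. We expand $\bar S\circ\bar G=\bar S\,(1+c^{-1}\rho\bar S^{\tilde m})^{-1/\tilde m}$ and use $\tilde m\equiv m\bmod p$ to obtain
\begin{equation}\label{f:lead}
 (\bar S\circ\bar G-\bar S)/\bar S^M\approx\bar\Delta.
\end{equation}
Choose a small lift $g_0\in o_K[[T]]$ of $(\bar G-\bar F)/\bar P$ and put $G_0:=F+Pg_0$. Then $S\circ G_0-S\circ F$ is small. By \eqref{f:lead} it is of the form $S^M(\Delta+\delta_1)+\pi\delta_2$ with small $\delta_1,\delta_2\in o_K[[T]]$. Hence
\[
 S\circ G_0-S\equiv\pi\delta\mod Q,\qquad\text{where $\delta:=\delta_2-\delta_1$ is small.}
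\]
The ring $R:=o_K[[T]]/(Q)$ is a complete discrete valuation ring with prime element $T$. After division by $\pi$ the equation $S(G_0+\pi PX)=S$ for $X\in R$ takes the form
\[
 \delta+P\cdot(S'\circ G_0)\,X+\pi X^2\,\Psi(X)=0
\]
with a restricted power series $\Psi$ over $R$. The normalized valuations of $\delta$ and $\pi$ in $R$ tend to infinity with $M$, while that of $P\cdot(S'\circ G_0)$ stays bounded. So there is a solution in $R$. Let $g_1\in o_K[[T]]$ be a lift of it and put $G:=G_0+\pi Pg_1$. This lift of $\bar G$ satisfies
\[
 G\equiv F\bmod P\qquad\text{and}\qquad S\circ G\equiv S\bmod Q.
\]
The first congruence shows that $G\in\cG(o_K)$, that $G'(0)\equiv\alpha\bmod\varrho$, and that $G$ agrees with $F$ on the zeros of $P$. The second one shows that $G$ permutes the zeros of $Q$ without changing the value of $S$. By the end of Step 2 the series $G$ thus preserves the residues of $dT/\tilde t$. In view of \eqref{f:c}, Lemma \ref{lem:criterion}(ii) applies at level $n+1$. Hence $F^{\tilde t}_\alpha$ is integral with reduction $\bar G$.
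\end{proof}

\section{The commutants}\label{sec:comm}

We now pass to the limit.

\begin{theorem}\label{thm:main}
Let $U\subseteq U_\varrho$ be an infinite closed subgroup and $(\kappa_n)_{n\geq0}$ any sequence of positive integers. There is a continuous homomorphism $U\to\cG(o_K)$, $\alpha\mapsto u_\alpha$, with $u_\alpha'(0)=\alpha$ and the following properties.
\begin{enumerate}
\item For every $\alpha\in U$ of infinite order and every finite extension $K'/K$ we have
\[
 \Comm_{K'}(u_\alpha)=\{u_{\alpha'}:\alpha'\in U\}.
\]
\item The reduction $U\to\cG(k)$, $\alpha\mapsto\bar u_\alpha$, is injective.
\item We have $i(\bar u_\alpha)\geq\kappa_n$ for all $n\geq0$ and all $\alpha\in U\cap(1+\pi^{n+1}\varrho o_K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:start}, Lemma \ref{lem:separate} and Prop.\ \ref{prop:raise} we can choose inductively separating approximations $t_n$ of level $n$ with the following properties. The series $t_0$ is arbitrarily close to $\varrho T+T^{h+1}$, and its nonzero zeros have valuation $r_0:=v(\varrho)/h$. The series $t_{n+1}$ is arbitrarily close to $t_n$. Its zeros are those of $t_n$ together with a nonempty set of points of one valuation $r_{n+1}<r_n/(n+1)$. We let the $t_n$ converge so fast in $\cO(D)$ that their limit $t$ satisfies, for every $n$, the following open conditions.
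\begin{itemize}
\item[--] The series $t$ and $t_n$ have the same number of zeros of valuation $\geq r_n$.
\item[--] If $\xi,\xi'$ are zeros of $t_n$ with $t_n'(\xi)\neq t_n'(\xi')$, then $t'(\xi)\neq t'(\xi')$.
\item[--] For $\alpha\in U$ the coefficients of $F^t_\alpha-F_\alpha^{t_n}$ in degrees $\leq\kappa_n$ lie in $\pi o_K$.
\item[--] For every unit $\alpha$ of $o_{\Cp}$ the coefficient of $T^{h+1}$ in $F^t_\alpha$ differs from the one in \eqref{f:start} by an element of $o_{\Cp}$.
\end{itemize}
The zeros of $t$ are then exactly the zeros of all the $t_n$. In particular $t$ is not bounded. For $\alpha\in U$ the series $u_\alpha:=F^t_\alpha$ is the coefficientwise limit of the $F^{t_n}_\alpha$ and hence lies in $\cG(o_K)$.

If $\alpha\in U\cap(1+\pi^{n+1}\varrho o_K)$, then Lemma \ref{lem:criterion}(ii) with $G=T$ shows that $F^{t_n}_\alpha\equiv T\bmod\pi$. This proves (iii).

Next we observe that $t$ is again separating. Let $\xi,\xi'\neq0$ be zeros with $t'(\xi)=t'(\xi')$. Then $t_n'(\xi)=t_n'(\xi')$ for all large $n$, so $\xi'=F^{t_n}_{\alpha_n}(\xi)$ with $\alpha_n\in U$. Therefore $\xi'=u_\alpha(\xi)$ for any accumulation point $\alpha$ of the $\alpha_n$.

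Every element of the commutant in (i) is of the form $F=F^t_{\alpha'}\in To_{K'}[[T]]$ with $\alpha'\neq0$. As $t\circ F=F't$, it maps zeros of $t$ to zeros of $t$.

\emph{The series $F$ is invertible.} If $\bar F=0$, then $F$ maps the infinitely many zeros of $t$ into a closed subdisk, hence into a finite set. This is impossible since $F$ has finite fibres. If $\bar F$ has finite order $j\geq2$ in $T$, then for large $n$ the series $F$ maps a zero of valuation $r_n$ to a point of valuation $jr_n$. But $r_n<jr_n<r_{n-1}$, so this point is not a zero.

\emph{If $\bar F=T$, then $F=T$.} By \eqref{f:start} and the last of our conditions we have $(\alpha')^h\in1+\varrho o_{K'}$. If $\bar F=T$, it follows that $\alpha'\in1+\varrho o_{K'}$. Moreover, Remark \ref{rem:Lie}(i), applied over $K'$ with $r=0$, shows that $\log(\alpha')t$ is bounded. Hence $\log\alpha'=0$ and $\alpha'=1$. This proves (ii) in particular.

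\emph{We have $\bar F=\bar u_\alpha$ for some $\alpha\in U$.} Otherwise $\ord(\bar F-\bar u_\alpha)$ is bounded on the compact group $U$. Then there is $r>0$ such that no $F-u_\alpha$ has a zero in $D$ of valuation less than $r$. Let $\xi$ be a zero of $t$ with $v(\xi)<r$. Since $t'(F(\xi))=t'(\xi)$ and $t$ is separating, we have $F(\xi)=u_\alpha(\xi)$ for some $\alpha\in U$, a contradiction.

The last two assertions together give $F=u_\alpha$, whence (i).
\end{proof}

\begin{corollary}\label{cor:groups}
Consider the sets $\{F'(0):F\in\Comm_K(u)\cap\cG(o_K)\}$, where $u\in\cG(o_K)$ runs over the series for which $u'(0)$ and $\bar u$ have infinite order.
\begin{enumerate}
\item If $e<p-1$, these sets are exactly the infinite closed subgroups of $o_K^\times$.
\item For arbitrary $K$ they are infinite closed subgroups of $o_K^\times$, and every such subgroup has an open subgroup of this form. In particular every nonzero $\Qp$-subspace of $K$ is the Lie algebra of a commutant.
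\end{enumerate}
\end{corollary}

\begin{proof}
Each of these sets is a group containing $u'(0)$. It is closed because it is the continuous image of a closed subset of the compact group $\cG(o_K)$. The rest follows from Theorem \ref{thm:main}, since $U_\varrho$ is open in $o_K^\times$ and $U_\pi=o_K^\times$ for $e<p-1$.
\end{proof}

\begin{corollary}\label{cor:noformal}
Take $\kappa_n=2^{n!}$ in Theorem \ref{thm:main}, and let $\alpha\in U$ have infinite order. Let $g$ be an automorphism of a one-dimensional formal group over an algebraic closure $\overline k$ of $k$. Then there is no $0\neq H\in T\overline k[[T]]$ such that $H\circ g=\bar u_\alpha\circ H$ or $H\circ\bar u_\alpha=g\circ H$.
\end{corollary}

\begin{proof}
Suppose that $H$ exists. Passing to iterates we may assume that $\alpha\in1+\varrho o_K$ and $g'(0)=1$. Write $H=H_0^{p^\nu}$ with $H_0'\neq0$. For $X\in\cG(\overline k)$ with $i(X)$ large we have $\ord(H\circ X-H)=p^\nu i(X)+O(1)$ and $\ord(X\circ H-H)=\ord(H)(i(X)+1)$. Hence $g$ has infinite order, and the ratio of $i(g^{\circ p^j})$ and $i(\bar u_\alpha^{\circ p^j})\geq 2^{(j-1)!}$ stays between two positive constants.

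On the other hand, $i(g^{\circ p^j})+1$ is the $T$-adic order of the endomorphism $g^{p^j}-1$ of the formal group. If the height $\mathrm{ht}$ is finite, this order is $O(p^{j\cdot\mathrm{ht}})$. If the height is infinite, then $p=0$ in the endomorphism ring, and the order is $\ord(g-1)^{p^j}$. In both cases the growth is too slow.
\end{proof}

\section{Lifting the field of norms without a Frobenius}\label{sec:norms}

The reductions of the above series are very highly ramified. The aim of this section is to show that the groups which come from $\Zp^d$-extensions of $p$-adic fields behave differently. As in \cite{Be14} the obstruction comes from Hodge--Tate theory. But without a Frobenius we have no equivariant map into a period ring at our disposal, and we use points which are only approximately equivariant instead.

Let $L\subset\Cp$ be a finite extension of $\Qp$ with residue field $k_L$, and let $L_\infty/L$ be a totally ramified Galois extension with group $\Gamma\cong\Zp^d$, $d\geq1$. Then $\Gamma$ acts faithfully on the field of norms $k_L((\varpi))$ of $L_\infty/L$ (\cite{Wi}). A \emph{lift} of this action consists of a field $K$ as before, an embedding $k_L\subseteq k$, an open subgroup $\Gamma_0\subseteq\Gamma$, and a continuous homomorphism $\Gamma_0\to\cG(o_K)$, $\gamma\mapsto u_\gamma$, such that $\gamma(\varpi)=\bar u_\gamma(\varpi)$.

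Given a lift, by Remark \ref{rem:Lie} there are $0\neq t\in\cO(D)$ and an injective $\Qp$-linear map $\lambda:\Qp\otimes_{\Zp}\Gamma\to K$ such that $u_\gamma$ has Lie logarithm $\lambda(\gamma)t$. All $u_\gamma$ preserve $dT/t$, and $t$ is not bounded. Note that $\log u_\gamma'(0)=\lambda(\gamma)t'(0)$. The reciprocity map $o_L^\times\to\Gamma$ induces a surjection $L\to\Qp\otimes_{\Zp}\Gamma$ of Lie algebras. We denote its composite with $\lambda$ by $\lambda_L:L\to K$.

\begin{theorem}\label{thm:norms}
For every lift there is a field $E$ of degree $d$ over $\Qp$, together with embeddings into $L$ and into $K$, such that $\lambda_L$ is $E$-linear. In particular the image of $\lambda$ is a line over a subfield of $K$.
\end{theorem}

We first recall the results which enter the proof. Put $\Gamma_j:=\Gamma_0^{p^j}$. By class field theory the upper ramification groups satisfy $(\Gamma^x)^p=\Gamma^{x+e(L/\Qp)}$ for large $x$, and the field of norms preserves the ramification filtration (\cite[\S3.3]{Wi}). Hence there are $C_1,C_2>0$ such that
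\begin{equation}\label{f:ram}
 C_1p^{dj}\leq i(\bar u_\gamma)+1\leq C_2p^{dj}\qquad\text{for all }j\geq0\text{ and }\gamma\in\Gamma_j\setminus\Gamma_{j+1}.
\end{equation}
We have $v_r(u_\gamma/T-1)\geq1$ as soon as $r\,i(\bar u_\gamma)\geq1$. So Remark \ref{rem:Lie}(i) and \eqref{f:ram} imply that
\begin{equation}\label{f:growth}
 -v_r(t)\leq\frac ed\log_p\frac1r+O(1)\qquad\text{as }r\to0.
\end{equation}

Let $L'/L$ be a finite extension which contains all conjugates of $K$ and of $L$, and whose absolute Galois group $G_{L'}$ maps into $\Gamma_0$. For $g\in G_{L'}$ we write $u_g$ and $\lambda(g)$ for the values at the image of $g$. By \cite[\S3.3]{Ta} the continuous cohomology $H^1(G_{L'},\Cp)$ is one-dimensional over $L'$, and unramified characters have trivial class in it. If $\chi_L$ is a Lubin--Tate character of $L$ and $\tau:L\to\Cp$ is an embedding, then the class of $\tau\circ\log\chi_L$ is nonzero if and only if $\tau$ is the inclusion (\cite[Ch.\ III, Appendix]{Se}). For an embedding $\sigma:K\to\Cp$ we write
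\begin{equation}\label{f:matrix}
 \sigma\circ\lambda_L=\sum_\tau c_{\sigma\tau}\,\tau\qquad\text{with }c_{\sigma\tau}\in\overline{\mathbb{Q}}_p .
\end{equation}
It follows that the class of $\sigma\circ\lambda$ in $H^1(G_{L'},\Cp)$ is nonzero if and only if $c_{\sigma,\mathrm{id}}\neq0$.

The field of norms embeds continuously and equivariantly into the tilt $\Cp^\flat$ (\cite[\S4.2]{Wi}). We extend this embedding from $k_L$ to $k$. For $n\geq0$ the map $x\mapsto(x^{1/p^n})^\sharp$ induces an equivariant ring homomorphism $\theta_n:o_{\Cp^\flat}\to o_{\Cp}/p$. Put
\[
 y_n:=(\varpi^{1/p^n})^\sharp\in D\qquad\text{and}\qquad r_n:=v(y_n)=r_0/p^n .
\]
Let $\Sigma_n$ be the set of the $e$ embeddings $\sigma:K\to\Cp$ which agree with $\theta_n$ on the Teichm\"uller representatives of $k$. It depends only on $n$ modulo $[k:\mathbb F_p]$, and every $\sigma$ lies in exactly one of these $[k:\mathbb F_p]$ sets. We apply $\theta_n$ to $g(\varpi)=\bar u_g(\varpi)$ and obtain
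\begin{equation}\label{f:almost}
 v\big(g(y_n)-u_g^\sigma(y_n)\big)\geq1\qquad\text{for }g\in G_{L'}\text{ and }\sigma\in\Sigma_n,
\end{equation}
where the superscript means that $\sigma$ is applied to the coefficients.

\begin{lemma}\label{lem:Tate}
If $c_{\sigma,\mathrm{id}}\neq0$, then $v(t^\sigma(y_n))-v_{r_n}(t)\to\infty$ as $n\to\infty$ subject to $\sigma\in\Sigma_n$.
\end{lemma}

\begin{proof}
We drop $\sigma$ from the notation and assume that the difference is bounded for $n$ in an infinite set. Along this set $v(t(y_n))\to-\infty$, because $t$ is not bounded. Let $n$ be a large element of it, and put $y:=y_n$, $r:=r_n$ and $B:=\{x:v(x-y)\geq\frac12\}$.

First we show that $t$ has no zero in $B$. Suppose that $\xi$ is one, and let $J$ be maximal with $C_2p^{dJ}r<\frac12$. For $j<J$ and $\gamma\in\Gamma_j\setminus\Gamma_{j+1}$ we have $v(u_\gamma(\xi)-\xi)=(i(\bar u_\gamma)+1)r<\frac12$. So the zeros $u_\gamma(\xi)$ are distinct for $\gamma$ in a set of representatives of $\Gamma_0/\Gamma_J$, and $v(y-u_\gamma(\xi))\geq C_1p^{dj}r$ for $\gamma\in\Gamma_j\setminus\Gamma_{j+1}$. Now \eqref{f:circle} gives
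\[
 v(t(y))-v_r(t)\geq p^{dJ}r\,\big(C_1(1-p^{-d})J-1\big).
\]
The right hand side tends to infinity with $n$, contrary to our assumption.

Hence $v(t(x))=v(t(y))$ for all $x$ in any of the disks $g(B)$, and $g(B)=u_g(B)$ by \eqref{f:almost}. Using local primitives we may therefore define
\[
 \eta_n(g):=\int_{u_g(y)}^{g(y)}\frac{dT}t\qquad\text{for }g\in G_{L'}.
\]
We have $v(\eta_n(g))\geq-v(t(y))-C$ with a constant $C$ depending only on $K$. The $u_g$ commute with each other and with the Galois action, and they preserve $dT/t$. Thus
\[
 \eta_n(gg')=\int_{u_{g'}(u_g(y))}^{u_{g'}(g(y))}\frac{dT}t+\int_{g(u_{g'}(y))}^{g(g'(y))}\frac{dT}t=\eta_n(g)+g(\eta_n(g')),
\]
i.e., $\eta_n$ is a cocycle. Let $\phi$ be the primitive of $1/t$ near $y$ which vanishes at some algebraic point close to $y$. For $g$ in a small open subgroup, $\phi\circ u_g-\phi$ is a constant which is additive in $g$. By the definition of the Lie logarithm this constant is $\lambda(g)$. So on an open subgroup we have
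\[
 \eta_n(g)=g(\phi(y))-\phi(y)-\lambda(g).
\]
In particular $\eta_n$ is continuous. Restriction to an open subgroup is injective on $H^1(G_{L'},\Cp)$, so $\eta_n+\lambda$ is a coboundary. Since $\eta_n\to0$ uniformly, $\lambda$ is a limit of coboundaries. But the coboundaries are the image of a continuous linear map between Banach spaces and have finite codimension in the continuous cocycles. Hence they form a closed subspace, and the class of $\lambda$ vanishes. This contradicts $c_{\sigma,\mathrm{id}}\neq0$.
\end{proof}

In order to convert small values into zeros we regard $\pi$ as a variable, in the spirit of \cite{FF}.

\begin{lemma}\label{lem:zeros}
Let $s_n$ be the number of $\sigma\in\Sigma_n$ with $c_{\sigma,\mathrm{id}}\neq0$, and let $\nu_n$ be the number of zeros of $t$ of valuation $r_n$, counted with multiplicities. Then $r_n\nu_n\geq s_n$ for all large $n$.
\end{lemma}

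\begin{proof}
Write $t=\sum_ia_iT^i$ and $a_i=\sum_j[a_{ij}]\pi^j$ with $a_{ij}\in k$. The Laurent series
\[
 \Phi(X):=\sum_j\Big(\sum_i\sigma([a_{ij}])\,y_n^i\Big)X^j
\]
does not depend on $\sigma\in\Sigma_n$. Its $j$th coefficient has valuation $r_n\min\{i:a_{ij}\neq0\}$. Therefore $\Phi$ converges on the circle $v(X)=1$, and we have $v_1(\Phi)=v_{r_n}(t)$ as well as $\Phi(\sigma\pi)=t^\sigma(y_n)$. The dominant terms of $\Phi$ on this circle have the indices $j=v(a_i)$, where $i$ runs over the indices with $v(a_i)+r_ni=v_{r_n}(t)$. Hence $\Phi$ has exactly $r_n\nu_n$ zeros on the circle.

Suppose that $r_n\nu_n<s_n\leq e$ for infinitely many $n$. By Lemma \ref{lem:Tate} and \eqref{f:circle}, the distance from each of the $s_n$ points $\sigma\pi$ to the nearest zero of $\Phi$ then tends to zero. These points are distinct and belong to a fixed finite set. So $\Phi$ has at least $s_n$ zeros on the circle for large $n$, a contradiction.
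\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norms}]
Let $s$ be the number of all $\sigma$ with $c_{\sigma,\mathrm{id}}\neq0$. The Newton polygon of $t$ and Lemma \ref{lem:zeros} give
\[
 -v_{r_N}(t)\geq\sum_{n\leq N}\nu_n(r_n-r_N)-O(1)\geq\sum_{n\leq N}s_n(1-p^{n-N})-O(1)=\frac{Ns}{[k:\mathbb F_p]}-O(1).
\]
Comparing this with \eqref{f:growth} we find $sd\leq[K:\Qp]$.

The matrix $(c_{\sigma\tau})$ in \eqref{f:matrix} has rank $d$, and none of its $[K:\Qp]$ rows is zero. We have $c_{g\sigma,g\tau}=g(c_{\sigma\tau})$ for $g\in G_{\Qp}$, so every column has exactly $s$ nonzero entries. Choose $d$ columns which form a basis of the column space. Their supports cover all rows, and hence they are disjoint. Any other column is a combination of these with only $s$ nonzero entries, so it is a multiple of one of them. Thus the matrix is block diagonal with $d$ blocks, all entries of which are nonzero.

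The group $G_{\Qp}$ permutes the blocks transitively. So the set of blocks is the set of embeddings of a field $E$ of degree $d$. The equivariant maps which assign to a row and to a column their blocks correspond to embeddings $E\to K$ and $E\to L$. By construction $c_{\sigma\tau}=0$ unless $\sigma|_E=\tau|_E$, which means that $\lambda_L$ is $E$-linear.
\end{proof}

\begin{corollary}\label{cor:nolift}
\begin{enumerate}
\item If there is no field strictly between $\Qp$ and $L$, then the action of $\Gamma$ on the field of norms has a lift if and only if $d=1$ or $d=[L:\Qp]$.
\item For every $d\geq2$ there is a closed subgroup of $\cG(\mathbb F_p)$ isomorphic to $\Zp^d$ of which no open subgroup lifts continuously to $\cG(o_K)$ for any $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The condition is necessary by Theorem \ref{thm:norms}. For $d=1$ one lifts a topological generator arbitrarily. For $d=[L:\Qp]$ the field $L_\infty$ is the fixed field of the group $\mu(L)$ of roots of unity in a Lubin--Tate extension of $L$. In this case the action of $o_L^\times/\mu(L)$ on $o_L[[Z]]^{\mu(L)}=o_L[[T]]$, where $T=\prod_{\zeta\in\mu(L)}[\zeta](Z)$, is a lift.

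(ii) Take $L/\Qp$ totally ramified of degree $d+1$ and any totally ramified $\Zp^d$-extension of $L$. The field $L$ has no subfield of degree $d$, so Theorem \ref{thm:norms} applies.
\end{proof}

\end{document}
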